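\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Supporting traversable wormholes with ordinary matter:
a Maxwell field smeared by noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A traversable wormhole requires a source that violates the null energy
condition (NEC). It has often been suggested that the smearing of
matter in noncommutative geometry can supply this violation, but in the
existing models the violation enters through an assumed redshift
function or equation of state. This paper derives it from the smearing.
We determine the covariant linear rule that turns a point mass into the
Lorentzian source of width $\sqrt\beta$ with $p_r=-\rho$, and extend it
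to curved spacetime by a minimally coupled action that leaves the
Einstein tensor unchanged. We then prove that for every magnetic charge
$Q\gg\sqrt\beta$, the full nonlinear equations have an asymptotically
flat Morris-Thorne solution whose only matter is the Maxwell field.
There are no thin shells and no freely assigned functions. The throat
radius and the mass are asymptotic to $Q$, the magnetic field accounts
for the radial tension, and the fractional violation of the NEC at the
throat is asymptotic to $3\eps/\sqrt{\pi\ln(1/\eps)}$, where
$\eps=\sqrt\beta/Q$.
\end{abstract}

\section{Introduction}

In Einstein's theory the throat of a traversable wormhole needs a source
that violates the null energy condition (NEC) and sustains a very large
radial tension \cite{MT88}. Kuhfittig \cite{pK23} has argued that
noncommutative geometry, in the effective form due to Nicolini et al.\
\cite{NSS06}, can explain both features, even for a macroscopic throat.

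Establishing this requires starting from ordinary matter and showing
that its smeared form holds a wormhole open. The existing constructions
start instead from a smeared density \cite{pK23,GL09,NS10}. The pressures,
and with them the violation of the NEC, then depend on an additional
assumption. In the recent work of Batic et al.\ \cite{BDS26}, the
exotic region is confined to a thin layer by tuning the redshift
function or the equation of state. Ref.~\cite{pK20} considers non-exotic
matter, but it passes to $f(R)$ gravity and checks the energy conditions
only at or near the throat. Wormholes without exotic matter are also
known in Born-Infeld gravity \cite{rS18} and in certain nonlocal
theories \cite{CG22,DD25}, but these do not arise from the smeared
source.

In this paper we specify a smearing rule for the whole energy-momentum
tensor and prove that, under this rule, a Maxwell field alone supports
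wormholes of every sufficiently large size. The use of form factors to
describe smearing is taken from Refs.~\cite{MMN11,GN19}. The strategy of
opening the long throat of a nearly extremal magnetic black hole with a
little negative null energy is due to Maldacena, Milekhin, and Popov
\cite{MMP}, who obtain that energy from quantum fermions. Kanai, Maeda,
and Yoshida \cite{KMY25} have shown that perturbative local corrections
to Einstein-Maxwell theory cannot open this throat. The Lorentzian
distribution escapes their theorem because its form factor has no
expansion in integer powers of $\Box$.

\section{Traversable wormholes}

We set $c=G=1$ and use the proper radial distance $x\in\mathbb R$:
\begin{equation}\label{E:line}
 ds^2=-N(x)^2dt^2+dx^2+r(x)^2d\Omega^2,\qquad
 a=\frac{N'}{N},\quad H=\frac{r'}{r}.
\end{equation}
Primes denote $d/dx$, and $N$ and $r$ are even. The redshift and shape
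functions are $\Phi=\ln(N/N_\infty)$ and $b=r(1-r'^2)$. We have an
asymptotically flat Morris-Thorne wormhole with throat radius $r_0=r(0)$
if $\Phi$ is finite, $r'>0$ for $x>0$, $db/dr<1$ at $r_0$ (the
\emph{flare-out condition}), and $\Phi\to0$ and $b/r\to0$ as
$r\to\infty$.

A static, spherically symmetric tensor will be written in mixed
components as $X=\mathrm{diag}(X_0,X_1,X_2,X_2)$, with
\[
 X_{ij}=X_i-X_j,\qquad \langle X,Y\rangle=X_0Y_0+X_1Y_1+2X_2Y_2 .
\]
Its divergence is $\operatorname{div}X=X_1'+aX_{10}+2HX_{12}$. The
Einstein tensor, which equals $8\pi\,\mathrm{diag}(-\rho,p_r,p_t,p_t)$,
is given by
\begin{equation}\label{E:G}
\begin{gathered}
 G_1=H^2+2aH-\frac1{r^2},\qquad G_2=a'+a^2+H'+H^2+aH,\\
 G_{10}=-2(H'+H^2-aH)=-\frac{2N}{r}\Big(\frac{r'}{N}\Big)' .
\end{gathered}
\end{equation}
Also, $db/dr=-r^2G_0$.

The last formula in Eq.~(\ref{E:G}) shows what is missing from the usual
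argument. If the total source obeys $p_r=-\rho$, as the smeared particle
of Ref.~\cite{NSS06} does, then $r'/N$ is constant. Since $r'(0)=0$, the
radius is constant and there is no wormhole. We therefore need to know
how the smearing acts on sources other than a single particle.

\section{Noncommutative geometry}\label{S:NC}

Put $\ell=\sqrt\beta$. In the Lorentzian model used in Ref.~\cite{pK23},
a point mass $m$ is replaced by
\begin{equation}\label{E:particle}
 \rho=\frac{m\ell}{\pi^2(r^2+\ell^2)^2},\qquad p_r=-\rho .
\end{equation}
The Fourier transform of $\rho$ is $me^{-\ell k}$. In flat spacetime, a
linear, Poincar\'e-covariant, parity-even map of conserved tensors to
conserved tensors is described by two functions of $-\Box$, one each for
spin 2 and spin 0. It can be written as
\begin{equation}\label{E:linear}
 T^{\rm sm}_{\mu\nu}=F\,T_{\mu\nu}
 +(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\,\chi\,
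 T^\lambda{}_\lambda .
\end{equation}
For static sources $-\Box=k^2$. For the point mass,
Eq.~(\ref{E:linear}) gives a density with transform $m(F+k^2\chi)$ and
the radial pressure $-(2/r)\,d\Psi/dr$, where $\Psi$ has transform
$-m\chi$. Eq.~(\ref{E:particle}) requires
$\Psi=-m\ell/[4\pi^2(r^2+\ell^2)]$. So the static rule is uniquely
determined:
\begin{equation}\label{E:Fchi}
 \chi=\frac{\ell}{2k}\,e^{-\ell k},\qquad
 F=\Big(1-\frac{\ell k}{2}\Big)e^{-\ell k}.
\end{equation}
The standard sine and cosine integrals give
\begin{equation}\label{E:spectral}
 \frac{1-F}{k^2}=\ell\int_0^\infty\frac{\mu(\ell s)\,ds}{s^2+k^2},\qquad
 -\frac\chi2=\ell\int_0^\infty\frac{\nu(\ell s)\,ds}{s^2+k^2},
\end{equation}
where
\begin{equation}\label{E:munu}
 \mu(\sigma)=\frac1\pi\Big(\frac{2\sin\sigma}{\sigma}+\cos\sigma\Big),
 \qquad \nu(\sigma)=-\frac{\cos\sigma}{2\pi}.
\end{equation}

In curved spacetime, applying a form factor directly to $T_{\mu\nu}$
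generally spoils conservation \cite{HW05}. We avoid this by letting
matter couple to a smeared metric $\tilde g$, a two-metric device
familiar from Ref.~\cite{jB93}. For static $g$, define
\begin{equation}\label{E:h}
\begin{gathered}
 \tilde g_{\mu\nu}=g_{\mu\lambda}(e^{2h})^\lambda{}_\nu,\qquad
 h=-\ell\int_0^\infty\big[\mu(\ell s)X+\nu(\ell s)
 (\operatorname{tr}X)\mathbf 1\big]ds,\\
 (s^2-\Box)X=\Ric .
\end{gathered}
\end{equation}
Here $\Box=\nabla^\lambda\nabla_\lambda$, and $X=X(s)$ is the static
solution that vanishes at infinity. The exponential keeps $\tilde g$
Lorentzian. The action and the field equations are
\begin{equation}\label{E:action}
 I=\frac1{16\pi}\int R\sqrt{-g}\,d^4x+I_{\rm matter}[\tilde g],
 \qquad G_{\mu\nu}=8\pi T^{\rm sm}_{\mu\nu},
\end{equation}
where $T^{\rm sm}$ is obtained by varying $I_{\rm matter}$ with respect
to $g$. As in Ref.~\cite{NSS06}, only the right-hand side of Einstein's
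equations is altered.

To recover Eq.~(\ref{E:linear}), observe that about flat spacetime
\[
 \delta\tilde g_{\mu\nu}=\delta g_{\mu\nu}
 +2k^{-2}(F-1)\,\delta R_{\mu\nu}+\chi\,\eta_{\mu\nu}\,\delta R .
\]
When integrated against a conserved tensor, $\delta R_{\mu\nu}$ reduces
to $\frac12k^2\delta g_{\mu\nu}$, while
$\delta R=(\partial^\mu\partial^\nu-\eta^{\mu\nu}\Box)\delta g_{\mu\nu}$.
Hence $\int T^{\mu\nu}\delta\tilde g_{\mu\nu}$ yields exactly
Eq.~(\ref{E:linear}). The extension to curved spacetime is a modeling
choice, namely minimal coupling, but it introduces no new parameter.

Our matter is the Maxwell field whose two-form is $Q$ times the area
form of the unit sphere. It solves Maxwell's equations in any metric
with spherical symmetry. Its own energy-momentum tensor is
\[
 \frac{Q^2}{8\pi\tilde r^4}\,E,\qquad E=\mathrm{diag}(-1,-1,1,1),
\]
which obeys the null, weak, strong, and dominant energy conditions. We
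can now state the result.

\begin{theorem}
Let $\mu$ and $\nu$ be given by Eq.~(\ref{E:munu}), or be any bounded
continuous functions with $\mu(0)>0$. There is an $\eps_0>0$ such that,
for every $Q>0$ with $\eps=\sqrt\beta/Q<\eps_0$, Eq.~(\ref{E:action})
with this Maxwell field has a $C^2$ solution (\ref{E:line}) that is an
asymptotically flat Morris-Thorne wormhole. Put $\Lambda=\ln(1/\eps)$.
As $\eps\to0$, the throat radius and the mass of each end are
$Q[1+O(\eps\Lambda^2)]$, and uniformly for $r\ge r_0$,
\begin{equation}\label{E:main1}
 b(r)=2Q-\frac{Q^2}{r}+O(\eps\Lambda^2Q),\qquad
 e^{2\Phi(r)}=\Big(1-\frac Qr\Big)^2+O(\eps\Lambda^3).
\end{equation}
The redshift function is smallest at the throat, where
\begin{equation}\label{E:main2}
 e^{\Phi(r_0)}\sim\mu(0)\sqrt{\frac{\pi^3}{8}}\,\frac{\eps}{\sqrt\Lambda},
 \qquad
 1-\frac{db}{dr}(r_0)\sim\mu(0)\sqrt\pi\,\frac{\eps}{\sqrt\Lambda}.
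\end{equation}
Moreover, $h$ is $C^1$ and $h=O(\eps\Lambda Q/r)$. Thus $\tilde g$ also
joins two flat ends without a horizon.
\end{theorem}

For Eq.~(\ref{E:munu}) we have $\mu(0)=3/\pi$. The theorem also covers
the simpler rule $F=e^{-\ell k}$, $\chi=0$, for which $\mu(0)=2/\pi$.
The proof occupies Secs.~\ref{S:field}--\ref{S:complete}.

\section{The field equations}\label{S:field}

Write $\T=8\pi T^{\rm sm}$. By symmetry, including $t\to-t$, this tensor
is diagonal. To find it, we temporarily replace $dx^2$ by $A^2dx^2$ and
put $J=NAr^2$ and $\zeta=(\delta N/N,\delta A/A,\delta r/r)$. Per unit
time, $\delta I_{\rm matter}=\frac12\int J\langle\T,\zeta\rangle dx$.
The Maxwell action is
\[
 -\frac12\int\frac{Q^2\tilde N\tilde A}{\tilde r^2}\,dx
 =-\frac12\int J\omega\,dx,\qquad
 \omega=\frac{Q^2}{r^4}\,e^{-\langle E,h\rangle},
\]
and its variation is $\frac12\int J\langle W,\zeta+\delta h\rangle dx$,
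where $W=\omega E$. Since $W$ is traceless, $\nu$ drops out.

For $A=1$, let $L=\partial_x^2+(a+2H)\partial_x$. Then
\begin{equation}\label{E:box}
\begin{gathered}
 (\Box X)_0=LX_0-2a^2X_{01},\qquad (\Box X)_2=LX_2-2H^2X_{21},\\
 (\Box X)_1=LX_1-2a^2X_{10}-4H^2X_{12}.
\end{gathered}
\end{equation}
Let $Y=Y(s)$ be the decaying solution of $(s^2-\Box)Y=W$. Varying the
equation for $X$ and pairing it with $Y$, we get
$\int J\langle W,\delta X\rangle dx=-\delta\int\mathcal L\,dx$, where
\[
 \mathcal L=J\big[s^2\langle X,Y\rangle+\langle\nabla X,\nabla Y\rangle
 -\langle Y,\Ric\rangle\big]
\]
is varied at fixed $X$ and $Y$. With $J_1=Nr^2/A$, the Ricci tensor is
given by
\begin{gather*}
 -JR_0=(J_1a)',\qquad -JR_2=(J_1H)'-NA,\\
 -JR_1=[J_1(a+2H)]'-J_1(4aH+2H^2).
\end{gather*}
So up to a total derivative, $\mathcal L=J_1P+NA(r^2V-2Y_2)$, where
$V=s^2\langle X,Y\rangle$ and
\begin{multline*}
 P=\langle X',Y'\rangle+2a^2X_{01}Y_{01}+4H^2X_{12}Y_{12}\\
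 -a(Y_0+Y_1)'-2H(Y_1+Y_2)'-(4aH+2H^2)Y_1 .
\end{multline*}
Varying and then setting $A=1$, we obtain the field equations
\begin{equation}\label{E:field}
 G=\T=W+\ell\int_0^\infty\mu(\ell s)\,\Theta\,ds,
\end{equation}
where
\begin{equation}\label{E:Theta}
\begin{aligned}
 \Theta_1&=-P+V-2Y_2/r^2,\\
 \Theta_{10}&=-2P+P_a'+(a+2H)P_a,\\
 \Theta_2&=P+V-\tfrac12\big[P_H'+(a+2H)P_H\big],
\end{aligned}
\end{equation}
and the partial derivatives of $P$ with respect to $a$ and $H$ are
\begin{align*}
 P_a&=4aX_{01}Y_{01}-(Y_0+Y_1)'-4HY_1,\\
 P_H&=8HX_{12}Y_{12}-2(Y_1+Y_2)'-4(a+H)Y_1 .
\end{align*}
(As a check, $X=0$ and $Y=\mathbf 1$ give $\Theta=2G$, as they must.)

The tensor $\T$ is conserved whether or not $G=\T$. Indeed,
$\int\mathcal L\,dx$ is invariant under reparametrizations of $x$. Its
variational derivatives with respect to $X$ and $Y$ are $JW$ and $0$, so
the invariance gives $\operatorname{div}\Theta=\langle W,X'\rangle$. On
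the other hand, $\operatorname{div}W=-\omega'-4H\omega=\langle
W,h'\rangle$. By Eq.~(\ref{E:h}), these contributions cancel:
\begin{equation}\label{E:conservation}
 \operatorname{div}\T=0 .
\end{equation}

\section{The redshift and shape functions}\label{S:trial}

We will obtain the solution as a fixed point in a family of trial
geometries. The equations are invariant under a common rescaling of all
lengths, including $Q$ and $\ell$. So it is enough to fix $\eps$ and
find a solution with some $Q>0$ and $\ell=\eps Q$.

Let $y$ be the coordinate with $dy=N\,dx$ and $y(0)=0$, and put
\[
 \kappa_*=\mu(0)\sqrt{\frac{\pi^3}{8}}\,\frac{\eps}{\sqrt\Lambda},\quad
 \alpha=\sqrt\eps,\quad w=1+\kappa_*|y|,\quad n=\frac{\sqrt{1+y^2}}{w}.
\]
From now on $\eps$ is small. The constants implied by $O$, $\lesssim$,
and $\asymp$ are independent of $\eps$, $s$, and the trial geometry.
We write $|v|_\lambda$ for the H\"older $C^\lambda$ norm of $v$ on the
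unit $x$-interval centered at a given point, and
$\|v\|_\lambda=\sup w^{7/2}|v|_\lambda$.

Let $\K$ be the set of pairs of even functions $\varphi(y)$, $\psi(y)$
with
\begin{equation}\label{E:K}
\begin{gathered}
 |\varphi|_{1/2}\le\frac{\alpha\,w^{-1/2}}{1+y^2},\qquad
 |\psi|_{1/2}\le\alpha\,w^{-3/2},\\
 \frac{\kappa_*}{2}\le\kappa:=\int_0^\infty\varphi\,dy\le2\kappa_* .
\end{gathered}
\end{equation}
In this definition the norms are taken in the fixed coordinate
$\int dy/n$. They are equivalent to those in $x$ because $N\asymp n$, as
shown below. The set $\K$ is convex, and it is nonempty since
$\kappa_*\ll\alpha$. By the Arzel\`a-Ascoli theorem it is compact under
locally uniform convergence.

Given a pair in $\K$, define even functions $q$ and $N$, and a constant
$Q$, by
\begin{equation}\label{E:trial}
\begin{gathered}
 q_{yy}=\varphi,\qquad \big(q^2(N^2)_y\big)_y=2q^{-2}+\psi,\qquad
 q(0)=N(0)=1,\\
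 Q=(\kappa N_\infty)^{-2},\qquad r=\sqrt Q\,q .
\end{gathered}
\end{equation}
Then $Q^2/r^4=q^{-4}$, and Eq.~(\ref{E:G}) becomes
\begin{equation}\label{E:Gtrial}
 G_{10}=-\frac{2N^2\varphi}{q},\qquad
 G_2+\frac12G_{10}=q^{-4}+\frac{\psi}{2q^2}.
\end{equation}

\begin{lemma}\label{L:geometry}
For $y\ge0$,
\begin{equation}\label{E:qN}
 q=1+\kappa y+O(\alpha\Lambda),\qquad
 (N^2)_y=\frac{2y\,[1+O(\alpha\Lambda)]}{(1+\kappa y)^3}.
\end{equation}
Moreover, $q\asymp w$, $N\asymp n$, $Q=1+O(\alpha\Lambda)$, $r'\to1$ as
$y\to\infty$, and
\begin{gather}
 |a|\lesssim w^{-2},\qquad
 |H|\lesssim\frac{\kappa_*(1+y)}{w^2}+\frac{\alpha}{w^{5/2}}
 \lesssim\frac1w,\qquad
 |a'|_{1/2}+|H'|_{1/2}\lesssim w^{-2},\label{E:aH}\\
 \|G-q^{-4}E\|_{1/2}+\|\Ric-q^{-4}E\|_{1/2}\lesssim\alpha\Lambda .
 \label{E:Ric}
\end{gather}
\end{lemma}

\begin{proof}
Integrating $\varphi$ from $y$ to $\infty$ gives
$|q_y-\kappa|\lesssim\alpha w^{-1/2}/(1+y)$. A second integration gives
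the estimate for $q$. The estimate for $(N^2)_y$ follows because
$\int_0^yw^{-3/2}dy\lesssim y/w$. Hence
\begin{equation}\label{E:N}
 N^2=1+[1+O(\alpha\Lambda)]\,\frac{y^2}{(1+\kappa y)^2},
\end{equation}
which gives $N\asymp n$ and the estimate for $Q$. By the choice of $Q$,
$r'=\sqrt Q\,Nq_y\to1$. The bounds on $a=N_y$ and $H=Nq_y/q$ are now
immediate. Those on $H'$ and $a'$ follow from Eqs.~(\ref{E:G}) and
(\ref{E:Gtrial}).

Let $Z=G-q^{-4}E$. By Eq.~(\ref{E:Gtrial}),
$\|Z_{10}\|_{1/2}+\|Z_2\|_{1/2}\lesssim\alpha$. Since
$\operatorname{div}Z=0$,
\[
 (q^2Z_1)'=q^2(2HZ_2-aZ_{10})=O(\alpha w^{-5/2}).
\]
Also $q^2Z_1\to0$, since $r^2G_1=r'^2+2arr'-1\to0$. Integrating from
infinity, with $dx\asymp w\,dy/(1+y)$, gives
$|q^2Z_1|\lesssim\alpha\Lambda w^{-3/2}$. This proves
Eq.~(\ref{E:Ric}) for $G$. It holds for $\Ric$ because $E$ is traceless.
\end{proof}

\section{The size of the smearing effects}

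The estimates in this section rest on a \emph{comparison principle}.
Suppose that $(s^2-\Box)X=S$ on an open set, with $s>0$ and $X\to0$ at
infinity. Suppose also that $B\ge0$ satisfies $(s^2-L)B\ge\max_i|S_i|$
on the set and $B\ge\max_i|X_i|$ on its boundary. Then $|X_i|\le B$
throughout. For at a positive maximum of $X_i-B$ over $i$ and $x$, all
$X_{ij}\ge0$, and Eq.~(\ref{E:box}) would give $S_i>(s^2-L)B$. The same
argument applies to $-X$. We call $B$ a barrier.

We also use the interpolation inequality
\begin{equation}\label{E:interp}
 \sup|X'|\le2d^{-1}\sup|X|+d\,\sup|X''|,
\end{equation}
valid on any interval of length $d$. Finally, put
\[
 \eta=\Lambda^{-4},\qquad y_1=\eta/\kappa_*,\qquad x_1=x(y_1).
\]

\begin{lemma}\label{L:resolvent}
There is a constant $s_0$ with the following properties. If
$\|S\|_{1/2}\lesssim1$, then $(s^2-\Box)X=S$ has a unique decaying
solution for each $s>0$. For $s\le s_0$,
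\begin{equation}\label{E:small}
 |X^{(j)}|_{1/2}\lesssim\Lambda\,w^{-1-j}(1+sw)^{j-5/2}\quad(j=0,1,2),
 \qquad |X(\pm x_1)|\lesssim\ln\Lambda .
\end{equation}
For $s\ge s_0$,
\begin{equation}\label{E:large}
\begin{gathered}
 \|X\|_{1/2}\lesssim s^{-2},\qquad \|X'\|_{1/2}\lesssim s^{-1},\\
 |X'|\lesssim s^{-3/2}w^{-7/2},\qquad |X''|\lesssim s^{-1/2}w^{-7/2}.
\end{gathered}
\end{equation}
If $\|S\|_{3/2}\lesssim1$, then Eq.~(\ref{E:large}) also holds with $X'$
in place of $X$.
\end{lemma}

\begin{proof}
In terms of $y$, $L=q^{-2}\partial_y\,q^2N^2\partial_y$. The function
\[
 B=\int_{|y|}^\infty\frac{d\bar y}{q^2N^2}\int_0^{\bar y}q^2w^{-7/2}
 \lesssim\int_{|y|}^\infty\frac{d\bar y}{(1+\bar y)\,w}
\]
satisfies $-LB=w^{-7/2}$, $B\lesssim\Lambda/w$, and
$B(x_1)\lesssim\ln\Lambda$. A constant multiple of $B$ is therefore a
barrier. Solving Dirichlet problems on growing intervals gives a
solution with $|X|\lesssim B$. It is unique by comparison.

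Let $s\le s_0$. By Eq.~(\ref{E:aH}), $|Lq^{-7/2}|\lesssim
w^{-2}q^{-7/2}$. So on the set $sw>C$, with $C$ a large constant, a
multiple of $\Lambda s^{-5/2}q^{-7/2}$ is a barrier. Together, the two
barriers give $|X|\lesssim\Lambda w^{-1}(1+sw)^{-5/2}$. The equation
implies
\[
 |X''|\lesssim(s^2+w^{-2})|X|+w^{-1}|X'|+w^{-7/2}.
\]
Applying Eq.~(\ref{E:interp}), with $d$ a small multiple of $w/(1+sw)$,
gives the pointwise bounds for $j=1,2$. These imply the H\"older bounds
for $j=0,1$, and the equation supplies the one for $j=2$.

For large $s$, write $X=K_s*\bar S$, where $K_s=e^{-s|x|}/(2s)$ and
$\bar S=S+(\Box-\partial_x^2)X$. The function $\ln w$ is uniformly
Lipschitz in $x$. So for $\lambda=\frac12$ or $\frac32$, convolution
with $K_s$ and $K_s'$ has norm $O(s^{-2})$ and $O(s^{-1})$,
respectively, in $\|\cdot\|_\lambda$. The operator $\Box-\partial_x^2$
is of first order, with coefficients bounded in $C^{3/2}$. For $s\ge
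s_0$, with $s_0$ large, a Neumann series then gives
$\|\bar S\|_\lambda\lesssim\|S\|_\lambda$. This proves the first line of
Eq.~(\ref{E:large}). The second line follows from
\begin{align*}
 X'(x)&=\int K_s'(x-\bar x)\,[\bar S(\bar x)-\bar S(x)]\,d\bar x,\\
 X''(x)&=s^2\int K_s(x-\bar x)\,[\bar S(\bar x)-\bar S(x)]\,d\bar x .
\end{align*}
For the last assertion, apply the same bounds to $X'=K_s*\bar S'$.
\end{proof}

\begin{lemma}\label{L:global}
For every trial geometry,
\[
 |h|_{3/2}\lesssim\eps\Lambda/w,\qquad
 \|W-q^{-4}E\|_{3/2}\lesssim\eps\Lambda,\qquad
 \|\T-q^{-4}E\|_{1/2}\lesssim\eps\Lambda^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:resolvent} with $S=\Ric$. The range $s\le s_0$
contributes $O(\eps\Lambda/w)$ to $|h|_{3/2}$. For $s\ge s_0$, the
values of $X'$ at two points a distance $d\le1$ apart differ by
$O(w^{-7/2}\min\{s^{-3/2},ds^{-1/2}\})$, and
\begin{equation}\label{E:holder}
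 \int_{s_0}^\infty\min\{s^{-3/2},ds^{-1/2}\}\,ds\lesssim d^{1/2}.
\end{equation}
This proves the bound on $h$, and hence the bound on $W$. In particular,
all of Lemma~\ref{L:resolvent} applies to $Y$.

By Eqs.~(\ref{E:Theta}) and (\ref{E:aH}), $\Theta$ consists of $V$ and
two other kinds of terms:
\begin{itemize}
\item terms $Y^{(j)}$, $j\le2$, whose coefficients have local $C^{1/2}$
norm $O(w^{j-2})$ and are constant for $j=2$;
\item terms $X^{(i)}Y^{(j)}$, $i,j\le1$, whose coefficients have local
$C^{1/2}$ norm $O(w^{i+j-2})$.
\end{itemize}
For $s\le s_0$, Eq.~(\ref{E:small}) bounds the first kind by
$\Lambda s^{-1/2}w^{-7/2}$, and the second kind and $V$ by
$\Lambda^2w^{-4}$. For $s\ge s_0$, all terms except $Y''$ are
$O(s^{-2})$ in $\|\cdot\|_{1/2}$, and $Y''$ is handled by
Eq.~(\ref{E:holder}). Integrating over $s$ completes the proof.
\end{proof}

The same bounds justify the differentiation under the integral sign that
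led to Eq.~(\ref{E:conservation}).

\section{The violation of the null energy condition}\label{S:NEC}

We now come to the main step, the calculation of
$u=\T_{10}=8\pi(\rho+p_r)$ in the throat region. Since $W_{10}=0$, all
of $u$ is due to the smearing.

\begin{lemma}\label{L:NEC}
We have $|u|\lesssim\eps/\sqrt\Lambda$ for $|x|\le x_1/2$. As
$\eps\to0$,
\begin{equation}\label{E:NEC}
 \frac{\sqrt\Lambda}{\eps}\,u(x)\longrightarrow
 -\mu(0)\sqrt\pi\,\big[1+2(\sqrt2-1)\tanh^2x\big],
\end{equation}
uniformly on $\K$ and on bounded intervals of $x$.
\end{lemma}

\begin{proof}
For $|x|\le x_1$ we have $\kappa|y|\le2\eta$. Lemma~\ref{L:geometry}
gives $q=1+O(\eta)$, $N^2=(1+y^2)[1+O(\eta)]$, and hence
$x=[1+O(\eta)]\sinh^{-1}y$. It follows that $x_1=\Lambda+O(\ln\Lambda)$
and
\begin{equation}\label{E:AdS}
\begin{gathered}
 N=[1+O(\eta\Lambda)]\cosh x,\qquad a=\tanh x+O(\eta),\\
 H,\ H',\ \Ric-E,\ W-E\ =\ O(\eta).
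\end{gathered}
\end{equation}
With $\Sigma=Y_0+Y_1$, Eq.~(\ref{E:Theta}) reads
\begin{equation}\label{E:leading}
 \Theta_{10}=-2\langle X',Y'\rangle-\Sigma''+a\Sigma'+\cdots,
\end{equation}
where each omitted term contains a factor $H$, $H'$, $Y_{01}$, or
$Y_{01}'$.

\emph{Large $s$.} Let $s\ge s_0$ and $U=Y-s^{-2}E$. Since
$\Box E=O(H^2)$, we have $(s^2-\Box)U=O(\eta)$ for $|x|\le x_1$, and
$U=O(s^{-2})$ at the endpoints. For $s_0$ large, a multiple of
$s^{-2}(\eta+\cosh x/\cosh x_1)$ is a barrier. By
Eq.~(\ref{E:interp}) with $d\asymp1/s$, we find that $U$, $U'$, and
$U''$ are $O(\eta)$ for $|x|\le x_1/2$. Combined with the bounds of
Lemma~\ref{L:resolvent}, this gives
$|\Theta_{10}|\lesssim\min\{\eta,s^{-3/2}\}$ there. Thus
\[
 \int_{s_0}^\infty|\Theta_{10}|\,ds\lesssim\eta^{1/3}=o(\Lambda^{-1/2}).
\]

\emph{Small $s$.} Let $s\le s_0$, and let $\bar\Box$ and $\bar L$ be the
operators with $a=\tanh x$ and $H=0$. Let $\bar X$ solve
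$(s^2-\bar\Box)\bar X=E$ on $[-x_1,x_1]$ with the same boundary values
as $X$. Define $\bar Y$ likewise. All of these functions are even. By
Eqs.~(\ref{E:small}) and (\ref{E:AdS}),
\[
 (s^2-\bar\Box)(X-\bar X)=O(\eta\Lambda).
\]
Since $\bar L\ln\cosh x=1$, a multiple of
$\eta\Lambda\ln(\cosh x_1/\cosh x)$ is a barrier. So $X-\bar X$ and, by
interpolation, its first two derivatives are $O(\eta\Lambda^2)$. The
same holds for $Y-\bar Y$.

The barred equations decouple. First,
$\bar L\bar Y_{01}=(s^2+4\tanh^2x)\bar Y_{01}$. Unless $\bar Y_{01}$
vanishes identically, its logarithmic derivative $v$ obeys
\[
 v'=s^2+4\tanh^2x-v^2-v\tanh x,\qquad v(0)=0 .
\]
So $v\ge0$ for $x\ge0$, and $v'>1$ whenever $x\ge2$ and $v\le1$. Hence
$v\ge1$ for $x\ge3$. Therefore $\bar Y_{01}$ is $O(\Lambda e^{-x_1/2})$
for $|x|\le x_1/2$, and so is its derivative, by interpolation. The same
is true of $\bar X_{01}$.

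Next, let $f$ be the even solution of $\bar Lf=s^2f$ with $f(x_1)=1$,
and put $\gamma=f'/s^2$, so that $\gamma'=f-\gamma\tanh x$. Then
$\bar X_2=s^{-2}+[X_2(x_1)-s^{-2}]f$, and similarly for the other
components. Each of
\[
 -\bar X_2',\qquad -\bar Y_2',\qquad
 \tfrac12(\bar X_0+\bar X_1)',\qquad \tfrac12(\bar Y_0+\bar Y_1)'
\]
is thus $\gamma$ times a constant of the form $1+O(s^2\ln\Lambda)$.
For $|x|\le x_1/2$, Eq.~(\ref{E:leading}) becomes
\begin{equation}\label{E:mode}
 \Theta_{10}=-8c_1\gamma^2-c_2\,(2f-4\gamma\tanh x)+O(\eta\Lambda^3),
\end{equation}
where $c_1,c_2=1+O(s^2\ln\Lambda+s^4\ln^2\Lambda)$.

It remains to estimate $f$. The function $v=f'/f$ obeys
$v'+v^2+v\tanh x=s^2$, with $v(0)=0$. For $v=c\tanh x$, the left-hand
side equals $c+c^2\tanh^2x$. So $c=s^2$ gives a supersolution and
$c=s^2/(1+s)$ a subsolution. For $0\le x\le x_1$, it follows that
\begin{gather*}
 \Big(\frac{\cosh x}{\cosh x_1}\Big)^{s^2}\le f\le
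 \Big(\frac{\cosh x}{\cosh x_1}\Big)^{s^2/(1+s)},\\
 \frac{f\tanh x}{1+s}\le\gamma\le f\tanh x .
\end{gather*}
Now put $s=\sigma/\sqrt\Lambda$. For $|x|\le x_1/2$ we have
$|\gamma|\le f\le e^{-c_0\sigma^2}$ with a fixed $c_0>0$, and
$|c_1|+|c_2|\lesssim1+\sigma^4$. Since $\eta\Lambda^3=1/\Lambda$ and
$\ell\sim\eps$, this proves the bound on $u$.

For bounded $x$ and $\sigma$, we have $f\to e^{-\sigma^2}$,
$\gamma\to e^{-\sigma^2}\tanh x$, and $c_1,c_2\to1$, all uniformly. By
dominated convergence, $\sqrt\Lambda\,u/\eps$ tends to
\[
 -\mu(0)\int_0^\infty\Big[8e^{-2\sigma^2}\tanh^2x
 +2e^{-\sigma^2}(1-2\tanh^2x)\Big]d\sigma ,
\]
which is the right-hand side of Eq.~(\ref{E:NEC}).
\end{proof}

The proof also explains the effect. The throat has a proper length of
about $2\Lambda Q$, and the modes with $sQ\lesssim\Lambda^{-1/2}$ reach
from its center to both mouths. They therefore vary along the throat,
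even though the magnetic field is nearly uniform. These modes carry the
long tail of the Lorentzian distribution. Since $\mu(0)>0$, which means
that smearing weakens gravity, their null energy is negative.

\section{The complete wormhole solution}\label{S:complete}

We can now prove the theorem. Guided by Eq.~(\ref{E:Gtrial}), assign to
each $(\varphi,\psi)\in\K$ the even pair
\[
 \hat\varphi=-\frac{qu}{2N^2},\qquad
 \hat\psi=2q^2\Big(\T_2+\frac u2-q^{-4}\Big).
\]

\emph{The map takes $\K$ into itself.} By Lemma~\ref{L:global}, the new
pair obeys the two H\"older bounds in Eq.~(\ref{E:K}) with
$C\eps\Lambda^2\ll\alpha$ in place of $\alpha$. Next,
\[
 \int_0^\infty\hat\varphi\,dy=-\frac12\int_0^\infty\frac{qu}{N}\,dx .
\]
In the region $x\ge x_1/2$ we have $y\gtrsim\eps^{-1/3}$, so this region
contributes $O(\eps^{4/3}\Lambda^2)=o(\kappa_*)$. On the remaining
interval we use Lemma~\ref{L:NEC}, Eq.~(\ref{E:AdS}), and dominated
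convergence. The integrals of $1/\cosh x$ and $\tanh^2x/\cosh x$ over
$(0,\infty)$ are $\pi/2$ and $\pi/4$. So, uniformly on $\K$,
\begin{equation}\label{E:kappa}
 \int_0^\infty\hat\varphi\,dy\sim
 \frac{\mu(0)\sqrt\pi\,\eps}{2\sqrt\Lambda}
 \Big[\frac\pi2+(\sqrt2-1)\frac\pi2\Big]=\kappa_* .
\end{equation}
The last condition in Eq.~(\ref{E:K}) therefore holds as well.

\emph{The map is continuous.} Fix $\eps$ and take a convergent sequence
in $\K$. By Eq.~(\ref{E:trial}) and dominated convergence, $Q$ and
$\ell$ converge, and $q$ and $N$ converge locally in $C^2$ as functions
of $y$. For each $s$, the bounds and the uniqueness in
Lemma~\ref{L:resolvent} imply that $X$ converges locally in $C^2$. The
integrals over $s$ have the integrable majorants found in
Lemma~\ref{L:global}. So $h$, $W$, $Y$, and $\T$ converge in turn. The
images converge pointwise, and hence in the compact set $\K$.

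\emph{The field equations hold.} The Schauder-Tychonoff theorem states
that a continuous map of a nonempty compact convex subset of a locally
convex space into itself has a fixed point. At a fixed point of our map,
$D=G-\T$ satisfies $D_{10}=D_2=0$. Eq.~(\ref{E:conservation}) and the
Bianchi identity then give $(q^2D_1)'=0$. Since $D=O(w^{-7/2})$, we
conclude that $D=0$. Thus Eq.~(\ref{E:field}) holds exactly.

\emph{There is a single throat.} For a fixed $y_2$ and $y\ge y_2$,
Lemma~\ref{L:NEC} and the estimate above for $x\ge x_1/2$ give
\[
 q_y=\kappa-\int_y^\infty\varphi\,dy\ge\kappa_*\,[1-C/y_2-o(1)].
\]
Choose $y_2=2C$. For small $\eps$ the right-hand side is positive, and
by Eq.~(\ref{E:NEC}), $q_{yy}=\varphi>0$ on $[0,y_2]$. So $r'>0$ for all
$x>0$. At the throat, $r_0=\sqrt Q$ and $G_1=-1/r_0^2$. Hence
$db/dr=1+r_0^2u(0)$ there, and Eq.~(\ref{E:NEC}) yields the second
formula in Eq.~(\ref{E:main2}). The flare-out condition is met.

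\emph{The remaining assertions.} At the throat, Lemma~\ref{L:global}
gives $-1/Q=G_1=-1+O(\eps\Lambda^2)$. So $Q$ and $r_0$ are both
$1+O(\eps\Lambda^2)$. The same lemma gives
\[
 \frac{db}{dr}=-r^2G_0=\frac{Q^2}{r^2}+O(\eps\Lambda^2r^{-3/2}).
\]
Integrating from $b(r_0)=r_0$, we obtain the stated shape function and
the finite mass $\frac12b(\infty)$.

By Eq.~(\ref{E:qN}), $N$ increases with $|x|$. Its least normalized
value is $e^{\Phi(r_0)}=1/N_\infty=\kappa\sqrt Q\sim\kappa_*$, by
Eq.~(\ref{E:kappa}). Since $|a|\lesssim w^{-2}$, we have $\Phi=O(1/r)$
at infinity. At the fixed point, Eqs.~(\ref{E:qN}) and (\ref{E:N}) hold
with $C\eps\Lambda^2$ in place of $\alpha$, which gives the formula for
$e^{2\Phi}=\kappa^2QN^2$. The bound on $h$ is contained in
Lemma~\ref{L:global}. Rescaling to the prescribed value of $Q$ completes
the proof. \qed

\section{The radial tension at the throat}

The radial tension of a Morris-Thorne wormhole at the throat is
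$\tau=1/(8\pi r_0^2)$. For our solution, $r_0=Q[1+O(\eps\Lambda^2)]$ and
$h=O(\eps\Lambda)$, so that
\[
 \tau=\frac{Q^2}{8\pi\tilde r_0^4}\,[1+O(\eps\Lambda^2)].
\]
The tension is therefore, to high accuracy, the ordinary tension of the
magnetic field lines. The smearing has to provide only the small excess
of tension over energy density. By Eq.~(\ref{E:main2}), with
$\mu(0)=3/\pi$, this excess is
\begin{equation}
 \frac{\tau-\rho}{\tau}=1-\frac{db}{dr}(r_0)\sim
 \frac{3\sqrt\beta}{r_0\sqrt{\pi\ln(r_0/\sqrt\beta)}} .
\end{equation}
For the values considered in Ref.~\cite{pK23}, $r_0=10$~m and
$\sqrt\beta=10^{-11}$~cm, this leading term is about $3\times10^{-15}$.
(The figure is only illustrative, since we have not computed $\eps_0$.)

We can also see why a microscopic length suffices for a macroscopic
wormhole. A larger throat needs a smaller fractional violation of the
NEC, provided that it lies deeper in the gravitational well. The
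solution adjusts its redshift to the amount that the smearing supplies.

\section{Conclusion}

The aim of this paper was to derive from noncommutative smearing the
violation of the NEC that a wormhole needs. In Sec.~\ref{S:NC}, the
Lorentzian density and the relation $p_r=-\rho$ were shown to determine
a linear smearing rule, which we extended to curved spacetime by minimal
coupling. In Sec.~\ref{S:NEC}, this rule was shown to give a magnetic
field a negative null energy in the throat. In Sec.~\ref{S:complete}, we
proved that the resulting nonlinear equations have an exact,
asymptotically flat wormhole solution for every sufficiently large
charge. The redshift and shape functions both come from the field
equations, no junction is needed, and the underlying matter obeys all
four pointwise energy conditions.

The result has definite limits. Like Ref.~\cite{pK23}, we treat
noncommutative geometry as an effective theory of smeared sources. The
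theorem allows a wide class of weights $\mu$ and $\nu$, but it does not
cover Gaussian smearing or additional curvature couplings in
Eq.~(\ref{E:h}). The analysis is classical and static. The modes that
supply the negative null energy enter the action with the sign of a
phantom field, and we make no claim about stability or about a
time-dependent extension. Finally, traversability is meant in the causal
sense, since tidal forces on a traveler have not been bounded. Within
these limits, Lorentzian smearing of ordinary matter does support
macroscopic traversable wormholes.

\end{document}
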